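\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ER}{ER}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Ordered Tur\'an and canonical Ramsey numbers of sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

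\begin{document}

\begin{abstract}
Janzer, Janzer, Magnan, and Methuku showed that the extremal exponent of a zero-one matrix is controlled by the number of ones in a row, however large the matrix is. We show that this phenomenon persists in every dimension: a $k$-dimensional matrix with at most $\Delta$ ones in each slice has extremal number $O(n^{k-c})$, where $c>0$ depends only on $k$ and $\Delta$. The same holds for a larger class of layered matrices, and it gives Tur\'an and Ramsey bounds for ordered hypergraphs of bounded degree.

We also prove that $k$-partite $k$-uniform hypergraphs of bounded skeletal degeneracy have polynomial canonical Ramsey number, which extends a theorem of Gishboliner, Milojevi\'c, Sudakov, and Wigderson to all uniformities. Both proofs use dependent random choice in all parts at once.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in extremal combinatorics is whether the difficulty of finding a sparse pattern depends on its size or only on its sparsity. We study this question for patterns that carry an order. A $k$-dimensional zero-one matrix $M$ \emph{contains} another such matrix $A$ if there are increasing maps between their index sets, one for each coordinate, that send every one of $A$ to a one of $M$. The \emph{extremal number} $\ex(n,A)$ is the largest number of ones in an $n\times\cdots\times n$ matrix that does not contain $A$. A \emph{slice} of a matrix is the set of entries with a given value of one coordinate. We regard a $k$-dimensional matrix as a $k$-partite $k$-uniform hypergraph with linearly ordered parts. Its vertices are the slices and its edges are the ones, so its \emph{maximum degree} is the largest number of ones in a slice.

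For $k=2$ the subject goes back to F\"uredi and Hajnal \cite{FH92}, and its best-known result is the linear bound of Marcus and Tardos \cite{MT04} for permutation matrices. The order can change the answer polynomially, as Pach and Tardos \cite{PT06} showed for cycles. It also makes it hard to obtain exponents that do not deteriorate as the pattern grows. For acyclic matrices, even a bound $O(n^{2-c})$ with an absolute constant $c>0$ was open (see \cite{JJMM24}) until Gishboliner and Li \cite{GL26a} recently proved the bound $n^{1+o(1)}$.

For unordered graphs, F\"uredi \cite{Fur91} and Alon, Krivelevich, and Sudakov \cite{AKS03} proved that a bipartite graph with degrees at most $t$ on one side has Tur\'an number $O(n^{2-1/t})$. Methuku and Tomon \cite{MT22} conjectured that this exponent remains valid for matrices. Their conjecture was proved by Janzer, Janzer, Magnan, and Methuku.

\begin{theorem}[\cite{JJMM24}]\label{thm:JJMM}
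If $A$ is a two-dimensional zero-one matrix with at most $t$ ones in each row, then
\[\ex(n,A)\le n^{2-1/t+o(1)}.\]
\end{theorem}

Much less is known for $k\ge3$. A theorem of Erd\H{o}s \cite{Erd64} gives $\ex(n,A)=O(n^{k-1/m^{k-1}})$ when all side lengths of $A$ are at most $m$. Klazar and Marcus \cite{KM07} proved the bound $O(n^{k-1})$ for $k$-dimensional permutation matrices, which have maximum degree $1$, and Geneson and Tian \cite{GT17} studied blow-ups of these. For unordered $k$-partite hypergraphs of bounded degree, the saving in the exponent is known to be independent of the size; see \cite{LNY22,FSSTZ}. To our knowledge, the corresponding problem for matrices has been open even in dimension $3$ with maximum degree $2$. Our first main result solves it in general.

\begin{theorem}\label{thm:degree}
For all $k,\Delta\ge2$ there is $c=c(k,\Delta)>0$ such that every $k$-dimensional zero-one matrix $A$ of maximum degree at most $\Delta$ satisfies
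\[\ex(n,A)=O_A\left(n^{k-c}\right).\]
\end{theorem}

The proof gives $c=2^{-O_k(\Delta^{k-1}\log\Delta)}$. Unlike Theorem~\ref{thm:JJMM}, this does not determine the best exponent, and we return to that problem in Section~\ref{sec:open}.

We need much less than bounded degree. The \emph{skeleton} of a hypergraph is the graph joining two vertices whenever some edge contains both.

\begin{definition}\label{def:layered}
Let $\Gamma$ be a $k$-partite graph with linearly ordered parts. We call $\Gamma$ \emph{$(d,\ell)$-layered} if its vertex set can be partitioned into possibly empty sets $W_1,\dots,W_\ell$, each an interval of one of the parts, so that every vertex of $W_t$ has at most $d$ neighbors in $W_1\cup\dots\cup W_{t-1}$. A matrix is $(d,\ell)$-layered if its skeleton is.
\end{definition}

\begin{theorem}\label{thm:layered}
For all $k,\ell\ge2$ and $d\ge1$ there is $c=c(k,d,\ell)>0$ such that every $(d,\ell)$-layered $k$-dimensional zero-one matrix $A$ satisfies $\ex(n,A)=O_A(n^{k-c})$.
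\end{theorem}

A matrix of maximum degree $\Delta$ is $((k-1)\Delta,k)$-layered, with the parts as layers, so Theorem~\ref{thm:degree} follows. The matrices of Theorem~\ref{thm:JJMM} are $(t,2)$-layered. With more layers, Theorem~\ref{thm:layered} also covers two-dimensional matrices that have many rows and many columns of large degree.

These results apply to hypergraphs with a single linear order on their vertices. The \emph{interval chromatic number} of such an \emph{ordered hypergraph} $H$ is the least number of intervals into which $V(H)$ can be split so that no edge meets an interval twice. Let $r_<(H;q)$ be the least $N$ such that every $q$-coloring of the ordered complete hypergraph $K_N^{(k)}$ contains a monochromatic order-preserving copy of $H$. Define $r_<(H,H')$ similarly, for a red $H$ or a blue $H'$. We omit the subscript when the hypergraphs are complete.

\begin{corollary}\label{cor:ordered}
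For all $\ell\ge k\ge2$ and $\Delta\ge1$ there is $c=c(k,\ell,\Delta)>0$ such that the following holds. Let $H$ be an ordered $k$-uniform hypergraph with maximum degree at most $\Delta$ and interval chromatic number at most $\ell$. Then every $H$-free ordered $k$-uniform hypergraph on $n$ vertices has $O_H(n^{\ell-c})$ copies of $K_\ell^{(k)}$. Consequently,
\[r_<(H;q)=O_H\left(q^{1/c}\,r(K_\ell^{(k)};q)^{\ell/c}\right)\qquad\text{and}\qquad r_<(H,K_m^{(k)})=O_H\left(r(K_\ell^{(k)},K_m^{(k)})^{\ell/c}\right).\]
\end{corollary}

For $\ell=k$ the first assertion bounds the ordered Tur\'an number of $H$. For $k=2$, the last assertion is a theorem of Gishboliner and Li \cite{GL26b}.

Our second main result concerns colorings with arbitrarily many colors, the setting of the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER50}. Let $H$ be a $k$-uniform hypergraph with a fixed $k$-partition. For an edge $e$ and a set $J\subseteq[k]$, let $e_J$ be the restriction of $e$ to the parts indexed by $J$. An edge-coloring of $H$ is \emph{$J$-canonical} if two edges $e,e'$ have the same color exactly when $e_J=e'_J$. Let $\ER(H)$ be the least $N$ such that every edge-coloring of the complete $k$-partite $k$-uniform hypergraph with parts of size $N$ contains a part-respecting copy of $H$ that is $J$-canonical for some $J$.

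Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW25} proved that bipartite graphs of bounded degeneracy have polynomial canonical Ramsey number. For $k\ge3$, the work we know of \cite{ASS,GHMS26} concerns complete $k$-partite hypergraphs and gives no polynomial bound for sparse ones. Following Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ}, we call the degeneracy of the skeleton of $H$ its \emph{skeletal degeneracy}.

\begin{theorem}\label{thm:canonical}
For all $k\ge2$ and $d\ge1$ there is $C=C(k,d)$ such that every $k$-partite $k$-uniform hypergraph $H$ with $h\ge2$ vertices and skeletal degeneracy at most $d$ satisfies
\[\ER(H)\le h^{C}.\]
\end{theorem}

The hypothesis is the right one. In a family of hypergraphs having $h^{\Omega(1)}$ non-isolated vertices in every part, the canonical Ramsey numbers are polynomially bounded if and only if the skeletal degeneracies are bounded (see Proposition~\ref{prop:canonical-lower}).

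Section~\ref{sec:turan} contains the proofs of Theorem~\ref{thm:layered} and Corollary~\ref{cor:ordered}, and Section~\ref{sec:canonical} that of Theorem~\ref{thm:canonical}. Lower bounds appear in Section~\ref{sec:lower}, and Section~\ref{sec:open} lists what remains open.

\section{Upper bounds on the ordered Tur\'an number}\label{sec:turan}

In this section we prove the following form of Theorem~\ref{thm:layered}. Given $k,d,\ell$, set
\begin{equation}\label{eq:constants}
M=d+d^2+\dots+d^{\ell-1},\qquad T=(M+1)\left(2\ell(M^2+1)\right)^M,\qquad g=2(d+1)T,\qquad s=g\ell.
\end{equation}

\begin{notation*}
Throughout, $G$ is a $k$-partite $k$-uniform hypergraph whose parts $V_1,\dots,V_k$ are disjoint copies of $[n]$. We write $V_{-i}$ for the union of the parts other than $V_i$.
\end{notation*}

\begin{theorem}\label{thm:technical}
Let $\Gamma$ be a $(d,\ell)$-layered graph with ordered parts $U_1,\dots,U_k$. There is $C=C(\Gamma,d,\ell)$ such that, whenever $G$ has at least $Cn^{k-1/s^k}$ edges, some map $\phi$ sends each $U_i$ increasingly into $V_i$ and sends every clique of $\Gamma$ to a subset of an edge of $G$.
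\end{theorem}

Single vertices count as cliques, and increasing always means strictly increasing. The ones of a matrix are $k$-cliques of its skeleton, so Theorem~\ref{thm:layered} follows with $c=s^{-k}$.

As in \cite{JJMM24}, we put the vertices of a layer in the right order by placing them at rapidly increasing distances from one reference vertex. A vertex can be placed at a given distance if its earlier neighbors have a common extension there. In \cite{JJMM24} it is enough to know that \emph{most} small sets have extensions at many distances, because the earlier vertices form a single layer and can be sampled freely. Here the earlier vertices must themselves form a pattern in a sparse hypergraph, and they may be far from typical.

We therefore find a bounded set of reference vertices for which \emph{every} small set has extensions at nearly all distances. Different sets may still miss different distances, and together they could miss all of them. A Ramsey lemma then shows that the earlier layers can be embedded so that their small subsets behave in at most $T$ ways. Since $T$ does not depend on the size of $\Gamma$, many distances work for all these subsets at once.

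\subsection{Choosing a box}

A \emph{box} in $G$ is a tuple $X=(X_1,\dots,X_k)$ of nonempty sets $X_i\subseteq V_i$ with $X_1\times\dots\times X_k\subseteq E(G)$. It is an \emph{$s$-box} if every $X_i$ has size $s$. The next definition describes the simultaneous form of dependent random choice from \cite[Lemma 5.2]{FSSTZ}.

\begin{definition}\label{def:complex}
Fix a box $X$. A set $f$ with at most one vertex in each part is \emph{completable} if we get an edge of $G$ whenever we add to $f$ one vertex of $X_j$ for each part $V_j$ that $f$ misses. Let $\cK$ be the family of sets all of whose subsets are completable. For $Q\subseteq V_{-i}$, let
\[N_i(Q)=\{v\in V_i: f\cup\{v\}\in\cK\text{ for every }f\in\cK\text{ with }f\subseteq Q\}.\]
\end{definition}

Note that $\emptyset\in\cK$ and that every member of $\cK$ lies in an edge. For a family $\cF$ of subsets of $V_{-i}$, write
\[S_i(\cF)=\{v\in V_i: f\cup\{v\}\text{ is completable for every }f\in\cF\}.\]
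This set depends on $\cF$ and on the sets $X_j$ with $j\ne i$, but not on $X_i$. It makes sense whether or not $X$ is a box.

\begin{lemma}\label{lem:basic}
The following statements hold for all positive integers $s$ and $d$.
\begin{enumerate}
\item[(i)] Suppose that $G$ has $pn^k$ edges, and let $X_i$ be the set of entries of a uniformly random element of $V_i^s$, independently for each $i$. Then $X$ is a box with probability at least $p^{s^k}$.
\item[(ii)] If $X$ is a box and $Q\subseteq V_{-i}$, then $X_i\subseteq N_i(Q)=S_i(\cF)$ for some family $\cF$ of subsets of $Q$.
\item[(iii)] There are at most $k2^{2^d}(kn+1)^d$ triples $(i,Q,\cF)$ in which $Q\subseteq V_{-i}$ has size at most $d$ and $\cF$ is a family of subsets of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $p_j$ be the probability of getting a box when we take $s$ samples from each of the first $j$ parts and one from each other part. Then $p_0=p$. Conditioning on the samples outside $V_j$ and applying Jensen's inequality gives $p_j\ge p_{j-1}^s$.

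For (ii), take $\cF=\{f\in\cK:f\subseteq Q\}$. This family is closed under taking subsets and its members are completable, so $N_i(Q)=S_i(\cF)$. If $f\in\cF$ and $z\in X_i$, then every completion of $f\cup\{z\}$ is a completion of $f$. Hence $z\in S_i(\cF)$. Statement (iii) is immediate.
\end{proof}

We now measure how a set is spread to the right of a point. For a positive integer $L$, put $K=\lceil n^{1/L}\rceil$. Given $Y\subseteq[n]$ and $z\in Y$, let $z^+$ be the next element of $Y$, or $n+1$ if there is none. For $j\in[L]$ define the \emph{window}
\[I(z,j)=[z+K^{j-1},z+K^j)\cap[1,z^+).\]
The windows of $z$ lie strictly between $z$ and $z^+$, and they appear from left to right as $j$ increases. Some may be empty. We say that $(z,j)\in Y\times[L]$ is \emph{$L$-blocked} for a set $S\subseteq[n]$ if $S\cap I(z,j)=\emptyset$. The following count is a variant of the lemma on branching ancestors in \cite{JJMM24}.

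\begin{lemma}\label{lem:blocked}
Let $S\subseteq[n]$, and let $s\ge b$ and $L$ be positive integers. There are at most $4^{sL}n^{s-b}$ sets $Y\subseteq S$ of size $s$ such that at least $bL$ pairs in $Y\times[L]$ are $L$-blocked for $S$.
\end{lemma}

\begin{proof}
We first show that for any $S'\subseteq[n]$ and $J\subseteq[L]$, the set
\[Z=\{z\in S':S'\cap[z+K^{j-1},z+K^j)=\emptyset\text{ for all }j\in J\}\]
has size at most $K^{L-|J|}$. Let $m_j$ be the largest number of elements of $Z$ among $K^j$ consecutive integers. Then $m_0\le1$ and $m_j\le Km_{j-1}$. Suppose that $j\in J$, and let $z$ be the first element of $Z$ in a block of $K^j$ consecutive integers. The elements of $Z$ in this block lie in $S'\cap[z,z+K^j)$, and hence in $[z,z+K^{j-1})$. Thus $m_j\le m_{j-1}$ for $j\in J$. As $K^L\ge n$, we get $|Z|=m_L\le K^{L-|J|}$.

To count the sets $Y=\{z_1<\dots<z_s\}$, first fix the sets $J_a=\{j:(z_a,j)\text{ is $L$-blocked}\}$. There are at most $2^{sL}$ ways to do so, and $\sum_a|J_a|\ge bL$. Now choose $z_s,z_{s-1},\dots,z_1$ in this order. When $z_a$ is chosen, $z_a^+$ is already known, and the bound above with $S'=S\cap[1,z_a^+)$ leaves at most $K^{L-|J_a|}$ possibilities. The total is at most $2^{sL}K^{(s-b)L}$, and the lemma follows from $K^L\le2^Ln$.
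\end{proof}

\begin{lemma}\label{lem:box}
For all positive integers $k,d,L^*$ and $s>d$, there is $C$ such that the following holds. If $G$ has at least $Cn^{k-1/s^k}$ edges, then it has an $s$-box $X$ such that for every $i\in[k]$, every $Q\subseteq V_{-i}$ with $|Q|\le d$, and every $L\le L^*$, fewer than $(d+1)L$ pairs in $X_i\times[L]$ are $L$-blocked for $N_i(Q)$.
\end{lemma}

\begin{proof}
At most $ks^2n^{ks-1}$ elements of $V_1^s\times\dots\times V_k^s$ have a repeated entry. So by Lemma~\ref{lem:basic}(i), the number of $s$-boxes is at least
\begin{equation}\label{eq:boxes}
(s!)^{-k}\left(C^{s^k}-ks^2\right)n^{ks-1}.
\end{equation}

Suppose that an $s$-box $X$ violates the conclusion for $i$, $Q$, and $L$. By Lemma~\ref{lem:basic}(ii) there is a family $\cF$ of subsets of $Q$ such that $X_i\subseteq S_i(\cF)$ and at least $(d+1)L$ pairs in $X_i\times[L]$ are $L$-blocked for $S_i(\cF)$. We count such boxes by choosing first $L$ and $(i,Q,\cF)$, then the sets $X_j$ with $j\ne i$, and finally $X_i$. The set $S_i(\cF)$ is determined before the last step. By Lemma~\ref{lem:basic}(iii) and Lemma~\ref{lem:blocked}, the count is at most
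\[L^*\cdot k2^{2^d}(kn+1)^d\cdot n^{(k-1)s}\cdot4^{sL^*}n^{s-d-1}=O_{k,d,s,L^*}\left(n^{ks-1}\right).\]
This is less than \eqref{eq:boxes} when $C$ is large.
\end{proof}

The parameter $L^*$ will be enormous and will depend on $\Gamma$. It affects the constant $C$ in Lemma~\ref{lem:box}, but not the exponent.

\subsection{Reducing the number of colors}

Fix the layers of $\Gamma$, and let $\kappa(a)\in[k]$ be the index of the part containing the $a$-th layer. We will embed larger graphs that are organized in the same way as $\Gamma$.

\begin{definition}
For $0\le t\le\ell$, a \emph{$t$-stack} is a finite graph whose vertex set is partitioned into linearly ordered layers $W_1,\dots,W_t$ with the following two properties. There is no edge between $W_a$ and $W_b$ when $\kappa(a)=\kappa(b)$, including when $a=b$. Every vertex has at most $d$ neighbors in earlier layers; these are its \emph{parents}.

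A \emph{morphism} of $t$-stacks is a map that sends each layer increasingly into the corresponding layer and sends edges to edges.
\end{definition}

The next lemma is a case of the Ramsey theory of structures with unary functions; see Soki\'c \cite{Sok16} and Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN19}. We give the short deduction from Ramsey's theorem, following their idea of representing a vertex by its closure.

\begin{lemma}\label{lem:ramsey}
Let $t\le\ell-1$. For every $t$-stack $\Sigma$ and every positive integer $q$, there is a $t$-stack $\Sigma'$ with the following property. Whenever the subsets of $V(\Sigma')$ of size at most $d$ are colored with $q$ colors, there is a morphism $\psi\colon\Sigma\to\Sigma'$ such that the sets $\psi(Q)$, for $Q\subseteq V(\Sigma)$ with $|Q|\le d$, receive at most $T$ colors in total.
\end{lemma}

\begin{proof}
Order $V(\Sigma)$ by listing the layers one after another. For $Q\subseteq V(\Sigma)$, let $\cl(Q)$ be the smallest set that contains $Q$ and is closed under taking parents. The \emph{type} of $Q$ is the isomorphism class of the ordered graph $\Sigma[\cl(Q)]$, with each vertex labeled by the index of its layer and with the vertices of $Q$ marked.

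Suppose that $|Q|\le d$. Every vertex of $\cl(Q)$ is reached from $Q$ by passing to a parent at most $t-1$ times, and at most $t-2$ times if it has parents itself. Thus $\Sigma[\cl(Q)]$ has at most $d+\dots+d^t\le M$ vertices and at most $d^2+\dots+d^t\le M$ edges. Choosing the number of vertices, the labels, the marks, and the edges shows that such sets $Q$ have at most $(M+1)\ell^M2^M(M^2+1)^M=T$ types.

Let $N$ be large. The vertices of $\Sigma'$ are the graphs $F$ obtained by transporting one of the graphs $\Sigma[\cl(\{v\})]$, with its layer labels, to a subset of $[N]$ along an increasing map. The \emph{root} of $F$ is its largest vertex, which is the image of $v$. Put $F$ in the layer given by the label of its root. Order each layer of $\Sigma'$ according to the roots, breaking ties arbitrarily. For each neighbor $x$ of the root in $F$, join $F$ to the subgraph of $F$ induced by the closure of $x$. That subgraph is a vertex of $\Sigma'$, in the layer given by the label of $x$. It follows that $\Sigma'$ is a $t$-stack. Every increasing map $\alpha\colon V(\Sigma)\to[N]$ gives a morphism
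\[\psi_\alpha(v)=\alpha\left(\Sigma[\cl(\{v\})]\right).\]

Let $\tau$ be the type of some set of size at most $d$, and say that $\tau$ has $m$ vertices. For an $m$-element set $S\subseteq[N]$, transport $\tau$ increasingly to $S$ and take the subgraphs induced by the closures of the individual marked vertices. These form a set $Q(\tau,S)$ of at most $d$ vertices of $\Sigma'$. If $Q$ has type $\tau$, then
\[\psi_\alpha(Q)=Q\left(\tau,\alpha(\cl(Q))\right).\]

Given a $q$-coloring as in the statement, each type $\tau$ defines a $q$-coloring of the $m$-element subsets of $[N]$, in which $S$ gets the color of $Q(\tau,S)$. If $N$ is large enough, Ramsey's theorem gives a subset of $[N]$ of size $|V(\Sigma)|$ that is homogeneous for each of these at most $T$ colorings. Let $\alpha$ be the increasing map onto this subset. Then the color of $\psi_\alpha(Q)$ depends only on the type of $Q$.
\end{proof}

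\subsection{Embedding the layers}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
We first define $t$-stacks $\Gamma_t$ for $t=\ell,\ell-1,\dots,0$, starting from $\Gamma_\ell=\Gamma$. Given $\Gamma_t$ with $t\ge1$, let $w_t$ be the size of its last layer, let $\Gamma_t^-$ be the stack formed by its other layers, and put $L_t=2w_t+2$. Let $\Gamma_{t-1}$ be the stack given by Lemma~\ref{lem:ramsey} for $\Sigma=\Gamma_t^-$ and $q=2^{gL_t}$. None of these choices depends on $G$.

Apply Lemma~\ref{lem:box} with $s$ as in \eqref{eq:constants} and $L^*=\max_tL_t$. This gives the constant $C$ and an $s$-box $X$ in $G$. Each $X_i$ splits into $\ell$ blocks of $g$ consecutive elements. Assign to each $a\in[\ell]$ a block $Y_a$ of $X_{\kappa(a)}$, in such a way that layers of $\Gamma$ in the same part receive distinct blocks, in the order in which these layers appear in that part. Successors $z^+$ and windows are always taken with respect to the whole set $X_i$.

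\begin{claim}
For each $0\le t\le\ell$ there are a map $\phi_t\colon V(\Gamma_t)\to V(G)$ and vertices $z_a\in Y_a$ for $a\le t$ such that
\begin{enumerate}
\item[(a)] $\phi_t$ sends the $a$-th layer increasingly into the open interval $(z_a,z_a^+)$ of $V_{\kappa(a)}$, and
\item[(b)] $\phi_t$ sends every clique of $\Gamma_t$ to a member of $\cK$.
\end{enumerate}
\end{claim}

\begin{proof}
The case $t=0$ is trivial. Let $t\ge1$ and suppose that $\phi_{t-1}$ has been constructed. Write $i=\kappa(t)$, $w=w_t$, and $L=L_t$.

We color each set $Q\subseteq V(\Gamma_{t-1})$ of size at most $d$ with a subset of $Y_t\times[L]$. If $\phi_{t-1}(Q)\subseteq V_{-i}$, its color is the set of pairs in $Y_t\times[L]$ that are $L$-blocked for $N_i(\phi_{t-1}(Q))$. Otherwise its color is the empty set. There are at most $2^{gL}$ colors, and by the choice of $X$ each color that occurs is a set of fewer than $(d+1)L$ pairs.

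Let $\psi\colon\Gamma_t^-\to\Gamma_{t-1}$ be the morphism given by Lemma~\ref{lem:ramsey}, and define $\phi_t=\phi_{t-1}\circ\psi$ on $\Gamma_t^-$. Properties (a) and (b) hold on $\Gamma_t^-$ because $\psi$ is a morphism.

Let $v_1<\dots<v_w$ be the last layer of $\Gamma_t$, and let $Q_b$ be the set of parents of $v_b$. Then $|Q_b|\le d$ and $\phi_t(Q_b)\subseteq V_{-i}$. The sets $\psi(Q_1),\dots,\psi(Q_w)$ have at most $T$ different colors, so the union of their colors consists of fewer than $T(d+1)L=gL/2$ pairs. Hence some $z_t\in Y_t$ occurs in fewer than $L/2$ of these pairs. As $L/2>w$, there are $j_1<\dots<j_w$ in $[L]$ such that none of the pairs $(z_t,j_b)$ lies in the union. We may therefore choose
\[\phi_t(v_b)\in N_i(\phi_t(Q_b))\cap I(z_t,j_b)\qquad\text{for each }b\in[w].\]

The windows $I(z_t,j_1),\dots,I(z_t,j_w)$ appear from left to right inside $(z_t,z_t^+)$, which gives (a). A clique that meets the last layer has the form $f\cup\{v_b\}$, where $f\subseteq Q_b$ is a clique of $\Gamma_t^-$. Since $\phi_t(f)\in\cK$, the definition of $N_i(\phi_t(Q_b))$ shows that $\phi_t(f)\cup\{\phi_t(v_b)\}\in\cK$. This gives (b).
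\end{proof}

Take $\phi=\phi_\ell$. By (a) and the order of the blocks $Y_a$, it is increasing on each part of $\Gamma$. By (b), it sends every clique into an edge of $G$.
\end{proof}

\subsection{Hypergraphs with one linear order}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
Split $V(H)$ into intervals $U_1<\dots<U_\ell$, possibly empty, that meet every edge at most once. With these parts, the skeleton $\Gamma$ of $H$ is $\ell$-partite and $((k-1)\Delta,\ell)$-layered. Apply Theorem~\ref{thm:technical} in uniformity $\ell$, write its threshold as $Cn^{\ell-c_0}$, and put $c=c_0/\ell$.

Suppose that an ordered $k$-uniform hypergraph on $[n]$ has at least $(C+\ell)n^{\ell-c}$ cliques $x_1<\dots<x_\ell$. At most $\ell n^{\ell-c}$ of them have $x_{i+1}-x_i\le n^{1-c}$ for some $i$. Choose $a_1,\dots,a_{\ell-1}\in[n]$ uniformly and independently. Each remaining clique satisfies $x_i\le a_i<x_{i+1}$ for all $i$ with probability at least $n^{-c(\ell-1)}$. So for some choice of the $a_i$, at least $Cn^{\ell-c_0}$ cliques satisfy these inequalities.

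View these cliques as the edges of an $\ell$-partite $\ell$-uniform hypergraph, and let $\phi$ be the map given by Theorem~\ref{thm:technical}. Every vertex is mapped into one of the chosen cliques, so the $a_i$ separate the images of $U_1,\dots,U_\ell$. Thus $\phi$ is increasing on $V(H)$. Every edge of $H$ is also mapped into a clique, and hence to an edge. This proves the first assertion.

If every set of $R\le n$ vertices contains an $\ell$-set from some family, then the family has at least $\binom n\ell/\binom R\ell\ge(n/R)^\ell$ members. Take $R=r(K_\ell^{(k)};q)$. Some color in a $q$-coloring of $K_n^{(k)}$ then contains at least $(n/R)^\ell/q$ copies of $K_\ell^{(k)}$. If this color is $H$-free, then $n^c=O_H(qR^\ell)$. The last bound follows in the same way with $R=r(K_\ell^{(k)},K_m^{(k)})$, by counting red cliques in a coloring with no blue $K_m^{(k)}$.
\end{proof}

\section{Polynomial canonical Ramsey number}\label{sec:canonical}

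In this section we prove Theorem~\ref{thm:canonical}. We choose a minimal set $J$ of coordinates that predicts the color of an edge reasonably often, and embed $H$ at random into the edges where the prediction is correct. Minimality makes the predicted colors distinct. Case distinctions of this kind are standard in canonical Ramsey theory; see \cite{ASS,GHMS26,GMSW25}. The embedding we need is a randomized version of the one in \cite{FSSTZ}.

\begin{lemma}\label{lem:spread}
Let $k\ge2$ and $d,s\ge1$, and let $n$ be sufficiently large in terms of $k$ and $d$. Put $\theta=n^{-(d+2)/s}$. Suppose that $G$ has at least $n^{k-1/s^k}$ edges and that $H$ is a $k$-partite $k$-uniform hypergraph of skeletal degeneracy at most $d$. Then there is a random part-respecting homomorphism $\phi\colon H\to G$ such that, for all distinct $v_1,\dots,v_m\in V(H)$ and all $x_1,\dots,x_m\in V(G)$,
\[\Pr\left(\phi(v_1)=x_1,\dots,\phi(v_m)=x_m\right)\le(\theta n)^{-m}.\]
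\end{lemma}

\begin{proof}
Choose $X$ at random as in Lemma~\ref{lem:basic}(i). It is a box with probability at least $1/n$. Fix a triple $(i,Q,\cF)$ as in Lemma~\ref{lem:basic}(iii). Since $S_i(\cF)$ is independent of $X_i$, the probability that $|S_i(\cF)|<\theta n$ and $X_i\subseteq S_i(\cF)$ is at most $\theta^s=n^{-d-2}$. For large $n$, the sum of these probabilities over all triples is less than $1/n$. By Lemma~\ref{lem:basic}(ii), there is a box for which $|N_i(Q)|\ge\theta n$ for every $i$ and every $Q\subseteq V_{-i}$ of size at most $d$.

Fix such a box. List $V(H)$ so that the set $Q_v$ of earlier neighbors of each vertex $v$ in the skeleton has size at most $d$. Going through this list, choose $\phi(v)$ uniformly from $N_i(\phi(Q_v))$, where $i$ is the index of the part of $v$. By induction, every clique of the skeleton is mapped to a member of $\cK$, so $\phi$ is a homomorphism. Conditionally on all earlier choices, each value of $\phi(v)$ has probability at most $1/(\theta n)$, which gives the stated bound.
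\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Put $\eps_{-1}=1$, and for $j=0,\dots,k$ define
\[s_j=\left\lceil\frac{8k(d+2)}{\eps_{j-1}}\right\rceil\qquad\text{and}\qquad\eps_j=\frac1{2s_j^k}.\]
Then $\eps_j\le\eps_{j-1}/8$. Let $n=h^C$, where $C$ is a sufficiently large integer depending on $k$ and $d$, and let $\chi$ be any coloring of $V_1\times\dots\times V_k$.

For $J\subseteq[k]$, let $a_J$ be the probability that $\chi(e)=\chi(e')$, where $e$ is uniformly random and $e'$ is obtained from $e$ by resampling the coordinates outside $J$. Since $a_{[k]}=1$, we can choose an inclusion-minimal set $J$ with $a_J\ge n^{-\eps_{|J|}}$. Write $j=|J|$ and $\delta=n^{-\eps_j}$. Then
\begin{equation}\label{eq:minimal}
a_I<n^{-\eps_{j-1}}\qquad\text{for every }I\subsetneq J.
\end{equation}

For $\sigma\in\prod_{i\in J}V_i$, let $\gamma(\sigma)$ be a most frequent color among the edges $e$ with $e_J=\sigma$, and let $\mu(\sigma)$ be the fraction of these edges that have this color. The average of $\mu(\sigma)$ is at least $a_J\ge\delta$. Call $\sigma$ \emph{heavy} if $\mu(\sigma)\ge\delta/2$, and let $G$ consist of the edges $e$ such that $e_J$ is heavy and $\chi(e)=\gamma(e_J)$. Then $G$ has at least $\delta n^k/2\ge n^{k-1/s_j^k}$ edges. Let $\phi\colon H\to G$ be the random homomorphism given by Lemma~\ref{lem:spread} with $s=s_j$, so that
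\[\theta=n^{-(d+2)/s_j}\ge n^{-\eps_{j-1}/(8k)}.\]

Two distinct vertices of $H$ have the same image with probability at most $n(\theta n)^{-2}\le n^{-1/2}$. Next, consider edges $e,e'$ of $H$ with $e_J\ne e'_J$, and let $I\subsetneq J$ be the set of coordinates in $J$ on which they agree. Among the pairs $(\sigma,\sigma')$ in $\prod_{i\in J}V_i$ that agree on $I$, let $\beta$ be the fraction for which both tuples are heavy and $\gamma(\sigma)=\gamma(\sigma')$. Independent random extensions of such a pair have the same color with probability at least $\delta^2/4$. Hence $\beta\delta^2/4\le a_I$.

The tuples $\phi(e_J)$ and $\phi(e'_J)$ are always heavy, and together they involve at most $2k$ vertices of $H$. By Lemma~\ref{lem:spread} and \eqref{eq:minimal},
\[\Pr\left(\gamma(\phi(e_J))=\gamma(\phi(e'_J))\right)\le\theta^{-2k}\beta\le4n^{\eps_{j-1}/4+2\eps_j-\eps_{j-1}}\le4n^{-\eps_{j-1}/2}.\]

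The probability that one of these coincidences occurs is at most $5h^{2k}n^{-\eps_k}$, which is less than $1$ when $C$ is large. So some $\phi$ is injective and assigns different values of $\gamma$ to different restrictions $e_J$. As $\chi(\phi(e))=\gamma(\phi(e_J))$ for every edge $e$ of $H$, the image of $\phi$ is a $J$-canonical copy of $H$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we show that both main results need a sparsity assumption. For matrices this follows from the unordered case. Every $k$-uniform hypergraph has a $k$-partite subhypergraph with at least a $k!/k^k$ fraction of its edges, so $\ex(n,A)$ is at least a constant times the Tur\'an number of the hypergraph underlying $A$. By \cite[Theorem 1.4]{FSSTZ}, a $k$-partite $k$-uniform hypergraph with at least two edges and skeletal degeneracy $d$ has Tur\'an number $\Omega_k(n^{k-C_k/d})$. Thus a family of matrices can have a common exponent below $k$ only if its skeletal degeneracies are bounded.

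Similarly, the all-one matrix with side length $m\ge2$ has maximum degree $\Delta=m^{k-1}$, and its extremal number is $\Omega_k(n^{k-k/m^{k-1}})$ by \cite[Proposition 3.1]{FSSTZ}. The constant in Theorem~\ref{thm:degree} must therefore satisfy $c(k,\Delta)=O_k(1/\Delta)$.

For canonical Ramsey numbers we use a random coloring of pairs.

\begin{proposition}\label{prop:canonical-lower}
Let $q\ge2$, and let $H$ be a $k$-partite $k$-uniform hypergraph with skeletal degeneracy $d\ge2k$ and with more than $q^{\binom k2}$ non-isolated vertices in every part. Then $\ER(H)>q^{d/4}$.
\end{proposition}

\begin{proof}
Let $n=\lfloor q^{d/4}\rfloor$. Give each pair of vertices from different parts $V_i$ one of $q$ colors, uniformly and independently. Color each element of $V_1\times\dots\times V_k$ with the list of the colors of its $\binom k2$ pairs. This uses at most $q^{\binom k2}$ colors, too few for a $J$-canonical copy of $H$ with $J\ne\emptyset$.

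The skeleton of $H$ has a subgraph $F$ of minimum degree at least $d$, say with $v>d$ vertices. A monochromatic copy of $H$ gives a copy of $F$ in which, for any two parts, all edges between those parts have the same color. The expected number of such copies is at most
\[n^vq^{\binom k2-dv/2}\le q^{\binom k2-dv/4}<1.\]
Hence some coloring has no canonical copy of $H$.
\end{proof}

If $H$ has $h$ vertices and $h^{\Omega(1)}$ non-isolated vertices in every part, this gives $\ER(H)\ge h^{\Omega_k(d)}$ for large $h$ and $d$. Together with Theorem~\ref{thm:canonical}, it proves the equivalence stated in the introduction.

\section{Concluding remarks}\label{sec:open}

\subsection{The dependence on the degree}

We have shown that the best constant in Theorem~\ref{thm:degree} satisfies
\[2^{-O_k(\Delta^{k-1}\log\Delta)}\le c(k,\Delta)\le O_k(1/\Delta).\]
For unordered hypergraphs one can take $c=\Omega_k(\Delta^{-(k-1)})$ by \cite[Theorem 1.4]{FSSTZ}. The exponential loss in our bound comes entirely from the number $T$ of types in Lemma~\ref{lem:ramsey}.

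\begin{question}
Does Theorem~\ref{thm:degree} hold with $c(k,\Delta)=\Delta^{-O_k(1)}$?
\end{question}

\subsection{Degenerate matrices}

A $(d,\ell)$-layered matrix has skeletal degeneracy at most $d$. We expect that the layers can be dispensed with, so that the necessary condition from Section~\ref{sec:lower} is also sufficient.

\begin{conjecture}\label{conj:degenerate}
For all $k$ and $d$ there is $c>0$ such that every $k$-dimensional zero-one matrix $A$ of skeletal degeneracy at most $d$ satisfies $\ex(n,A)=O_A(n^{k-c})$.
\end{conjecture}

The case $k=2$, $d=1$ follows from \cite{GL26a}. We have not proved Conjecture~\ref{conj:degenerate} even for $k=d=2$. Our argument uses the layers in two places. Their number bounds the size of a closure, and hence the number of types. The fact that they are intervals lets each layer have its own reference vertex, so that no vertex has to be inserted between two vertices of an earlier layer.

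\end{document}
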